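# Stable birational types of Abel–Jacobi fibers on the generic cubic threefold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Lin, Pertusi and Zhao asked whether the Fano fibers of the Abel–Jacobi maps on moduli spaces in the Kuznetsov component of a cubic threefold are stably birational to the cubic. We prove that this fails over the field of definition of the generic cubic, for every primitive character whose fibers have dimension greater than three. It still fails after marking any finite number of general points, lines and stable objects of primitive character. The obstruction is $R$-equivalence: over a suitable field the cubic has one class, while each of these fibers has infinitely many. We also give an explicit example over $\mathbb Q_7$. The question for an individual complex cubic remains open.

## 1. Introduction

King and Schofield [KS99] proved that the moduli spaces of bundles of coprime rank and degree with fixed determinant on a curve are rational. The Kuznetsov component of a cubic threefold resembles a curve in many respects, and the natural analogue of their theorem would replace projective space by the cubic. In this paper we show that this analogue cannot hold uniformly in the cubic.

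### 1.1. Moduli spaces and the generic cubic threefold

Let $Y$ be a smooth complex cubic threefold, and let $\sigma$ be the stability condition of [BLMS23] on $\mathrm{Ku}(Y)=\langle\mathcal O_Y,\mathcal O_Y(1)\rangle^\perp$. For a primitive character $v$, let $M(v)$ be the moduli space of $\sigma$-stable objects. The second Chern class defines the Abel–Jacobi map
$$\Phi_v\colon M(v)\to J_v$$
to a torsor under the intermediate Jacobian. We write $M(v,c)$ for its fibers.

By [LLPZ, Theorem 1.4], the general fiber is a smooth Fano variety if $\dim M(v)>5$, and the general fibers for $\dim M(v)\ge 23$ are all stably birational to one another. If $\dim M(v)=8$, the general fiber is birational to $Y$; see [IM00] and [LLPZ, Example 8.8]. This led to the question of whether it is always stably birational to $Y$ ([LLPZ, Question 8.10(6)], [Per26, Question 5.31]).

The birational maps in [LLPZ] depend on auxiliary stable objects, so we allow such choices. Fix primitive characters $v_1,\dots,v_r$ and an integer $s\geq 0$. Let $B$ be the space of tuples
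$$(Y;\ E_0,E_1,\dots,E_r;\ p_1,\dots,p_s),$$
where $Y\subset\mathbb P^4$ is a smooth cubic, $E_0\in M(v)$, $E_i\in M(v_i)$ and $p_j\in Y$. Lines are a special case of the $E_i$. Over $\mathbb K=\mathbb C(B)$ we have the generic cubic $Y_{\mathbb K}$ and the Abel–Jacobi fiber $M_{\mathbb K}$ through $E_0$.

**Theorem 1.1** (Theorem 5.2). *Let $v$ be primitive with $\dim M(v)>8$. For every choice of markings, $M_{\mathbb K}$ is not stably birational over $\mathbb K$ to $Y_{\mathbb K}$, nor to any power of $Y_{\mathbb K}$.*

This does not decide the question as originally posed, which concerns the algebraic closure of $\mathbb K$. It shows that a stable birational equivalence, if one exists, cannot depend rationally on the cubic and on data of the above kinds.

### 1.2. $R$-equivalence

Theorem 1.1 is deduced from a construction over discretely valued fields. Here is one instance.

**Theorem 1.2** (Theorem 5.1). *Let $Y$ be the smooth cubic threefold*
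$$25x^3+2y^3+z^3+8xyz=7(xu^2+zw^2).$$
*There is a field $K\supset\mathbb Q_7$ with the following properties.*

1. *The set $Y(K)/R$ has exactly one element.*
2. *Let $v$ be primitive with $\dim M(v)>8$, and let $c\in J_v$ be an integral combination of lines defined over $\mathbb Q_7$. Then $M(v,c)(K)/R$ is infinite.*

*Such classes $c$ are Zariski dense in $J_v$. No smooth fiber among these is stably birational to $Y$ over $\mathbb Q_7$.*

### 1.3. Points of degree three

The idea is that the larger moduli spaces see the closed points of degree three on $Y$. Three general points determine a line bundle on a plane section, and hence a rank three sheaf in $\mathrm{Ku}(Y)$. This sheaf degenerates to the sum of the ideal sheaves of three lines. We use the degeneration to insert the sheaf into a stable object of character $v$, and there is room to do so exactly when $\dim M(v)>8$. The $R$-equivalence class of the resulting object determines the rational equivalence class of the three points.

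It remains to find a cubic, containing a line, whose rational points are all equivalent but whose points of degree three are not. We separate the latter by an unramified symbol of degree three.

The induction in Lemma 3.1 refines the argument with Pick's theorem in [LLPZ, Section 2]. Unramified symbols go back to [CTO89]. Cubics over non-closed fields with nontrivial zero-cycles were constructed in [Mad08, CL17, CT16]. Points of degree three play a similar role for cubic surfaces with a rational point: together with the rational points they generate $\mathrm{CH}_0$ [CT20]. See [Voi25] for symmetric powers of cubic surfaces, and [FL26] for other cases in which $R$-equivalence detects more than $\mathrm{CH}_0$.

**Organization of the paper.** In Section 2 we review the moduli spaces and study the Grothendieck classes of their rational points. In Section 3 we attach stable objects to points of degree three. The cubic is constructed in Section 4, and the main theorems are proved in Section 5.

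**Notation.** Fields have characteristic zero, except possibly for the residue fields in Section 4. We write $H$ for the hyperplane class, $F$ for the surface of lines, and $K_0$ for the Grothendieck group. "Stable" means geometrically $\sigma$-stable.

## 2. Stable objects over non-closed fields

### 2.1. Review: Moduli spaces on $\mathrm{Ku}(Y)$

Let $\mathsf S$ be the Serre functor of $\mathrm{Ku}(Y)$, and put
$$\mathsf R=\mathsf S[-2]=\mathbb L_{\mathcal O}(-\otimes\mathcal O(1))[-1].$$
This autoequivalence preserves stability and lowers phases by $\frac13$. On Grothendieck classes,
$$\mathsf R(\xi)=\chi(\xi(1))\,[\mathcal O_Y]-\xi(1).\tag{2.1}$$

We use the following results over algebraically closed fields.

**(a)** [LLPZ, Section 5.1 and Example 5.6] A line $\ell$ gives stable objects $\mathcal E_\ell=\mathsf R\mathcal I_\ell$, $\mathcal I_\ell$ and $\mathcal F_\ell$. Their phases are $0,\frac13,\frac23$, and their characters are $\alpha$, $\beta$ and $\gamma=\beta-\alpha$. We have
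$$[\mathcal F_\ell]=[\mathcal O_\ell(-1)]-[\mathcal O_Y(-1)],\qquad \chi(\beta,\alpha)=-1,$$
and $\operatorname{Hom}(\mathcal E_\ell,\mathcal I_{\ell'})=0$ for disjoint lines. A power of $\mathsf R$ takes any character to $n\alpha+m\beta$ with $n,m\ge0$.

**(b)** [LLPZ, Lemma 2.12] Let $E_\pm$ be stable objects with phases in $[0,\frac13]$ and characters $n_\pm\alpha+m_\pm\beta$, where $n_-m_+-n_+m_-=1$. Then every non-split extension $E_-\to E\to E_+$ is stable.

**(c)** [LLPZ, Proposition 6.2 and Corollary 6.4] Let $v=n\alpha+m\beta$ with $n\geq1$ and $m\geq2$, not necessarily primitive. The moduli spaces of stable objects of characters $v$ and $v-\gamma$ are irreducible. For every line $\ell$, the triangles
$$E'\to E\xrightarrow{f}\mathcal F_\ell\xrightarrow{e}E'[1]$$
define a birational map between the space of pairs $(E,[f])$ and the space of pairs $(E',[e])$. These spaces are fibered in projective spaces over dense open subsets of the two moduli spaces.

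**(d)** [LLPZ, Theorem 1.4] For primitive $v=n\alpha+m\beta$, the space $M(v)$ is smooth, irreducible and projective of dimension $n^2+nm+m^2+1$. If this exceeds $5$, then $\Phi_v$ is surjective with connected fibers.

In particular, for coprime $n,m\geq0$,
$$\dim M(n\alpha+m\beta)>8\iff\max(n,m)\geq3.\tag{2.2}$$

Stability is open in families, and the moduli spaces exist over non-closed fields and over the space of smooth cubics [BLM+21, Theorem 21.24 and Corollary 26.2]. The relative moduli spaces are proper, and they are smooth because $\operatorname{Ext}^2(E,E)=0$. The Abel–Jacobi maps are algebraic in families and defined over the ground field [ACV19].

Suppose that $Y$ contains a line over a field $K$. Then every character is realized by an object over $K$, so some such object has Euler pairing $1$ with $v$. As in [LLPZ, Corollary 3.9], it follows that $M(v)$ carries a universal object over $K$.

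### 2.2. Review: $R$-equivalence

Two rational points of a projective $K$-variety $X$ are *$R$-equivalent* if they are joined by a chain of morphisms $\mathbb P^1_K\to X$, linked at rational points.

For smooth projective varieties, $X(K)/R$ is a birational invariant [CTS77, Proposition 10] and is compatible with products. It is therefore a stable birational invariant. Resolving indeterminacies also shows that a rational map between smooth projective varieties sends $R$-equivalent points of its domain to $R$-equivalent points.

We will also use Kollár's specialization theorem [Kol04]. For a smooth projective family with separably rationally connected fibers over a henselian discrete valuation ring, reduction is bijective on $R$-equivalence classes.

### 2.3. Grothendieck classes of stable objects

In this subsection $Y$ is a smooth cubic threefold over $K$ containing a $K$-line $\ell_0$, and $v$ is primitive. For a field $L\supset K$, put
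$$\Sigma_v(L)=\{[E]\mid E\in M(v)(L)\}\subset K_0(Y_L).$$

**Lemma 2.1.** *Two $R$-equivalent points of $M(v)(K)$ have the same class in $K_0(Y)$.*

*Proof.* Pull back the universal object to $\mathbb P^1\times Y$. By the projective bundle formula, a class in $K_0(\mathbb P^1\times Y)$ has the same restriction to all rational fibers. ∎

If $\mathcal Y$ is smooth and projective over a discrete valuation ring, with closed fiber $i\colon\mathcal Y_0\to\mathcal Y$, then $i^*i_*=0$ on Grothendieck groups. Hence $i^*$ factors through a *specialization map* from $K_0$ of the generic fiber to $K_0(\mathcal Y_0)$.

**Lemma 2.2.** *Let $T$ be a smooth integral $K$-variety with generic point $\tau$, and let $\xi\in K_0(T\times Y)$. If $\xi_\tau\in\Sigma_v(K(T))$, then $\xi_o\in\Sigma_v(K)$ for every $o\in T(K)$.*

*Proof.* We argue by induction on $\dim T$, the case of a point being clear. After shrinking $T$, choose a smooth prime divisor $T'$ through $o$.

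By properness, the given point of $M(v)(K(T))$ extends over the local ring of $T$ along $T'$. The pullback of the universal object and $\xi$ have the same class on the generic fiber, hence also on the closed fiber. Thus the hypothesis holds for $T'$. ∎

Chern classes recover only twice a zero-cycle from its Grothendieck class. Our cycles will be $2$-torsion, so we need the following lemma.

**Lemma 2.3.** *The natural map $\mathrm{CH}_0(Y)\to K_0(Y)$ is injective.*

*Proof.* Put $Q=H^1(Y,\mathcal K_2)$. In the Brown–Gersten–Quillen spectral sequence [Qui73, §7], the kernel comes from the differentials with sources $Q$ and $H^0(Y,\mathcal K_1)=K^*$. Constants lift to $K_1(Y)$. The elements of $K^*\cdot H\subset Q$ lift to $K_1$ of a hyperplane section. It therefore suffices to show that $Q=K^*\cdot H$.

Restriction to $H^1(\ell_0,\mathcal K_2)=K^*$ gives a splitting $Q=K^*\cdot H\oplus Q_0$.

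*Step 1: $2Q_0=0$.* Since $Y$ contains a line, its zero-cycles of degree zero are killed by $2$ over every field extension [ACP13, Proposition 2.1]. Hence
$$2\Delta_Y=2(Y\times p)+\Gamma\quad\text{in }\mathrm{CH}^3(Y\times Y),$$
with $p\in Y(K)$ and $\Gamma$ supported on $D\times Y$ for a divisor $D$.

We follow the argument of Bloch and Srinivas [BS83]. Choose a smooth projective $\widetilde D$ of pure dimension two, mapping to $Y$, such that $\Gamma$ lifts to $\widetilde D\times Y$. The cycle $Y\times p$ acts on $Q$ through $H^1(\operatorname{Spec}K,\mathcal K_2)=0$. So $2Q$ lies in the image of $H^0(\widetilde D,\mathcal O^*)$.

A unit on a component of $\widetilde D$ belongs to its field of constants $K'$. Its image in $Q$ is the norm of an element of $K'^*\cdot\operatorname{Pic}(Y_{K'})=K'^*\cdot H$. Therefore $2Q\subset K^*\cdot H$.

*Step 2: $Q_0[2]=0$.* There is a functorial surjection [Sus87, §4]
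$$H^2_{\text{ét}}(Y,\mu_2^{\otimes2})\to Q[2].$$
By functoriality it kills the classes coming from $K$. Since $H^1(Y_{\bar K},\mathbb Z/2)=0$ and $H^2(Y_{\bar K},\mathbb Z/2)=\mathbb Z/2$, the group $Q[2]$ has at most two elements. It already contains $(-1)\cdot H$, so $Q_0[2]=0$.

The two steps give $Q_0=0$. ∎

## 3. Stable objects from points of degree three

### 3.1. Extensions of lines

In this subsection and the next, the ground field is algebraically closed. Call a pair $(A,A')$ of objects of $\mathrm{Ku}(Y)$ *good* if $\operatorname{Ext}^i(A',A)=0$ for $i\ne1$ and some extension $A\to E\to A'$ is stable. This is an open condition in families, by semicontinuity, base change and openness of stability.

**Lemma 3.1.** *Let $n,m\geq0$ be coprime. Let $\ell_1,\dots,\ell_n,\ell'_1,\dots,\ell'_m$ be distinct lines with $\ell_i\cap\ell'_j=\emptyset$ for all $i,j$. Then*
$$A=\bigoplus_i\mathcal E_{\ell_i},\qquad A'=\bigoplus_j\mathcal I_{\ell'_j}$$
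*form a good pair.*

Lines in the same group are allowed to meet.

*Proof.* For distinct lines $\ell,\ell'$, Serre duality gives
$$\operatorname{Ext}^i(\mathcal I_{\ell'},\mathcal E_\ell)=\operatorname{Ext}^{2-i}(\mathcal E_\ell,\mathcal E_{\ell'})^*.$$
This vanishes for $i\geq2$ by stability, and for $i\le0$ by comparing phases. Thus only $\operatorname{Ext}^1$ survives, and it has dimension one by (a).

We construct a stable extension by induction on $n+m$. The case $n+m=1$ is clear. Otherwise, Farey neighbors give a decomposition into non-negative vectors
$$(n,m)=(n_-,m_-)+(n_+,m_+),\qquad n_-m_+-n_+m_-=1.$$
Divide the lines accordingly, so that $A=A_-\oplus A_+$ and $A'=A'_-\oplus A'_+$. By induction there are stable extensions $E_\pm$, with classes $e_\pm\in\operatorname{Ext}^1(A'_\pm,A_\pm)$.

The groups $\operatorname{Hom}(A_+,A_-)$ and $\operatorname{Hom}(A'_+,A'_-)$ vanish by stability, and $\operatorname{Hom}(A_+,A'_-)=0$ by (a). In particular $\operatorname{Hom}(E_+,A'_-)=0$. Hence both maps
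$$\operatorname{Ext}^1(A'_+,A_-)\to\operatorname{Ext}^1(E_+,A_-)\to\operatorname{Ext}^1(E_+,E_-)$$
are injective.

Since $n_-,m_+\geq1$, the first group contains an element $e\neq0$. The extension of $A'$ by $A$ with class $e_-+e_++e$ is then a non-split extension of $E_+$ by $E_-$. It is stable by (b). ∎

### 3.2. Sheaves on plane sections

Let $\mathcal L$ be a pure one-dimensional sheaf of multiplicity three on a plane section of $Y$, with $H^*(\mathcal L(-1))=0$. It is $0$-regular and has three sections. Thus
$$\mathcal U(\mathcal L)=\ker\big(H^0(\mathcal L)\otimes\mathcal O_Y\twoheadrightarrow\mathcal L\big)$$
lies in $\mathrm{Ku}(Y)$. The construction works in flat families.

A general triple of points $Z\subset Y$ spans a smooth plane section $C$. As $Z$ is not collinear, we can define $\mathcal U_Z=\mathcal U(\mathcal O_C(Z))$. Its class is
$$[\mathcal U_Z]=3[\mathcal O_Y]-\big([\mathcal O_Y]-[\mathcal O_Y(-1)]\big)^2-[\mathcal O_Z].\tag{3.1}$$
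The construction and the formula hold over any field over which $Y$ and $Z$ are defined.

**Lemma 3.2.** *Let $n,m$ be coprime positive integers, and let $Z$ and the lines below be general.*

1. *If $m\ge3$, then $\big(\bigoplus_{i=1}^n\mathcal E_{\ell_i},\ \mathcal U_Z\oplus\bigoplus_{j=1}^{m-3}\mathcal I_{\ell'_j}\big)$ is good.*
2. *If $n\ge3$, then $\big(\mathsf R\mathcal U_Z\oplus\bigoplus_{i=1}^{n-3}\mathcal E_{\ell_i},\ \bigoplus_{j=1}^{m}\mathcal I_{\ell'_j}\big)$ is good.*

*In both cases the extensions have character $n\alpha+m\beta$.*

*Proof.* A smooth hyperplane section of $Y$ contains three coplanar lines without a common point. Choose coordinates $x_1,x_2,x_3$ on their plane so that the triangle $C_0$ is given by $x_1x_2x_3=0$. Let $\mathcal L_\epsilon$ be the cokernel of the Moore matrix
$$\begin{pmatrix}x_1&\epsilon x_3&0\\0&x_2&\epsilon x_1\\ \epsilon x_2&0&x_3\end{pmatrix}\colon\ \mathcal O_{\mathbb P^2}(-1)^3\to\mathcal O_{\mathbb P^2}^3 .$$
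The determinant is $(1+\epsilon^3)x_1x_2x_3$. For $\epsilon^3\ne-1$ we therefore obtain a flat family of sheaves of the type considered above.

The sheaf $\mathcal U(\mathcal L_0)$ is the sum of the ideal sheaves of the three sides. By Lemma 3.1, the pairs in the statement are good when $\mathcal U_Z$ is replaced by $\mathcal U(\mathcal L_0)$. By openness, the same holds for $\mathcal U(\mathcal L_\epsilon)$ with $\epsilon$ general.

For such $\epsilon$, the matrix has rank two at every point of $C_0$, so $\mathcal L_\epsilon$ is a line bundle on $C_0$. Line bundles on curves are unobstructed. Hence $\mathcal L_\epsilon$ deforms to a line bundle of degree three on a smooth plane section, and the pairs remain good.

Finally, smooth plane sections with a line bundle of degree three form an irreducible variety, and $Z\mapsto(C,\mathcal O_C(Z))$ dominates it. ∎

### 3.3. Moving in the intermediate Jacobian

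We return to a cubic $Y$ over a field $K$, containing a $K$-line $\ell_0$.

**Lemma 3.3.** *Let $v=n\alpha+m\beta$, with $n,m$ coprime and positive and $\max(n,m)\geq3$. If $\xi\in\Sigma_v(K)$ and $\ell,\ell'$ are $K$-lines, then*
$$\xi-[\mathcal F_\ell]+[\mathcal F_{\ell'}]\in\Sigma_v(K).$$

*Proof.* Let $E$ be the universal object over the function field of $M(v)$.

Suppose first that $m\geq2$. Let $E'$ be the fiber of the generic morphism $E\to\mathcal F_\ell$. By (c), it is stable and represents the generic point of its moduli space. Applying (c) to $\ell'$ shows that the generic extension of $\mathcal F_{\ell'}$ by $E'$ is stable.

If $m=1$, apply (c) to $v+\gamma$ and perform the two operations in the opposite order.

In both cases we obtain a stable object of class $[E]-[\mathcal F_\ell]+[\mathcal F_{\ell'}]$ over the function field of $M(v)\times\mathbb A^N$, for some $N$. We conclude by Lemma 2.2. ∎

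**Proposition 3.4.** *Assume that $H^2=3\ell_0$ in $\mathrm{CH}^2(Y)$. Let $v$ be primitive with $\dim M(v)>8$, and let $c\in J_v$ be an integral combination of $K$-lines. Then there are a class $\xi\in K_0(Y)$ and a sign $\varepsilon$ with the following property. For every reduced subscheme $Z\subset Y$ of length three, there is a point $E_Z\in M(v,c)(K)$ with*
$$[E_Z]=\xi+\varepsilon[\mathcal O_Z].$$
*If $E_Z$ and $E_{Z'}$ are $R$-equivalent, then $Z$ and $Z'$ are rationally equivalent.*

*Proof.* By (2.1), the functor $\mathsf R$ sends $\xi+\varepsilon[\mathcal O_Z]$ to $\xi'-\varepsilon[\mathcal O_Z]$, with $\xi'$ independent of $Z$. It changes $c_2$ into $-c_2+jH^2$, with $j$ depending only on $v$. Since $H^2=3\ell_0$, the statement is invariant under $\mathsf R$. By (a) and (2.2), we may assume that $v=n\alpha+m\beta$ with $n,m\geq 1$ and $\max(n,m)\ge3$.

Let $T$ be the product of the variety of unordered triples of distinct points of $Y$ with $F^{n+m-3}$. It is smooth and geometrically integral. Lemma 3.2 gives a good pair over $K(T)$. Since this field is infinite, a stable extension is defined over it.

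By (3.1) and (2.1), the class of this extension extends to $T\times Y$. Apply Lemma 2.2 at the point $(Z,\ell_0,\dots,\ell_0)$. We obtain
$$\xi_0+\varepsilon[\mathcal O_Z]\in\Sigma_v(K),$$
where $\varepsilon$ and $\xi_0$ are independent of $Z$, and $\xi_0$ is a combination of twists of $\mathcal O_Y$ and $\mathcal O_{\ell_0}$. In particular, $c_2(\xi_0)$ is a multiple of $\ell_0$.

The cycle $c-c_2(\xi_0)$ has degree zero, so it is a sum of differences $\ell-\ell'$ of $K$-lines. The operation of Lemma 3.3 adds $\ell-\ell'$ to $c_2$. Applying it finitely many times gives the required class $\xi$.

The last assertion follows from Lemmas 2.1 and 2.3. ∎

## 4. A cubic threefold with one $R$-equivalence class

### 4.1. The equation

**Assumption 4.1.** The field $k$ has characteristic zero and is complete for a discrete valuation with uniformizer $t$. Its residue field $k_0$ has characteristic different from $2$ and $3$, and contains a primitive cube root of unity $\omega$. We are given units $a,\delta\in k$ such that $\bar a$ is not a cube and $\bar\delta$ is not a square in $k_0$.

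Put $b=a-t$ and
$$g=z^3+ay^3+b^2x^3-(a+2b)xyz,\qquad q=y^2-xz.$$
Expanding gives
$$xg=(yz-bx^2)^2+q\cdot(axy-z^2).\tag{4.1}$$
If $\theta^3=a$, then $g$ is congruent modulo $t$ to the norm of $z+\theta y+\theta^2x$.

We consider the cubic threefold
$$Y\colon\quad g(x,y,z)=t\,(xu^2-\delta zw^2).\tag{4.2}$$
It contains the line $\ell_0=\{x=y=z=0\}$. The plane $x=z=0$ cuts out $y^3=0$, so $H^2=3\ell_0$.

**Lemma 4.2.** *The cubic $Y$ is smooth.*

*Proof.* The plane curve $g=0$ is smooth, because $ab\neq0$ and
$$(a+2b)^3-27ab^2=(a-b)^2(a+8b)\ne0.$$
At a singular point of $Y$ we have $xu=zw=0$, and therefore $g=0$. Smoothness of the plane curve excludes $u=w=0$.

If $u\neq0$ and $w=0$, then $x=g_y=g_z=0$. If $u=0$ and $w\neq0$, then $z=g_x=g_y=0$. If $uw\neq0$, then $x=z=g=0$. In each case $x=y=z=0$. The derivatives with respect to $x$ and $z$ then force $u=w=0$, a contradiction. ∎

Let $K$ be the completion of $k(\lambda)$ for the Gauss valuation. Its uniformizer is $t$, and its residue field is the infinite field $\kappa=k_0(\lambda)$. Since $\bar a$ is not a cube in $\kappa$, the form $\bar g$ has no nontrivial zero over $\kappa$.

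### 4.2. Rational points

**Proposition 4.3.** *The set $Y(K)/R$ has exactly one element.*

*Proof.* *Step 1: A second model.* Write a point of $Y(K)$ in primitive integral coordinates. Since $\bar g$ is anisotropic, $x,y,z$ are divisible by $t$, and so $(u,w)$ is primitive. Dividing $x,y,z$ by $t$ gives the model
$$t\,g(x,y,z)=xu^2-\delta zw^2.\tag{4.3}$$
Its closed fiber
$$\overline Y=\{xu^2=\bar\delta zw^2\}\subset\mathbb P^4_\kappa$$
is geometrically integral and $\kappa$-rational. Every point of $Y(K)$ reduces to a point with $(u,w)\neq(0,0)$, at which $\overline Y$ is smooth. Put $V=\{xzuw\ne0\}\subset\overline Y$.

*Step 2: Points reducing to $V$.* Let $P=(x:y:z:u:w)$ be such a point. The plane spanned by $P$ and $\ell_0$ consists of the points $(Sx:Sy:Sz:U:W)$. It cuts out on $Y$ the line $\ell_0$ and the conic
$$t\,g(x,y,z)\,S^2=xU^2-\delta zW^2 .$$
This conic is smooth and contains $P$. By (4.3) and Hensel's lemma, $\delta z/x$ is a square. So the conic meets $\ell_0$ in $K$-points, and $P$ is $R$-equivalent to the points of $\ell_0(K)$.

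*Step 3: Arbitrary points.* Let $P\in Y(K)$. Projection from the smooth point $\bar P$ has degree two, and so defines a birational involution of $\overline Y$. Hence there is a line through $\bar P$, not contained in $\overline Y$, whose other two intersection points $\bar P',\bar P''$ lie in $V(\kappa)$, with the three points distinct.

Lift $\bar P'$ to $P'\in Y(K)$. The line $PP'$ is not contained in $Y$, and its third intersection point $P''$ reduces to $\bar P''$.

The third intersection map $Y\times Y\dashrightarrow Y$ is thus defined at $(P',P'')$ and takes the value $P$ there. By Step 2, the $R$-equivalence class of $(P',P'')$ does not depend on $P$. By Section 2.2, all points of $Y(K)$ are $R$-equivalent. ∎

### 4.3. Points of degree three

Consider the symbol
$$\eta=\Big(\delta,\ \frac q{x^2},\ \frac g{x^3}\Big)\in H^3(K(Y),\mathbb Z/2).$$

**Lemma 4.4.** *The class $\eta$ has zero residue along every prime divisor of $Y_K$.*

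*Proof.* Only divisors on which $x$, $q$ or $g$ vanishes can contribute. Since $Y$ contains no plane, the projection $(x:y:z)$ maps each such divisor onto one of the three corresponding plane curves.

Along $x=0$, the function $q/x^2=(y/x)^2(1-xz/y^2)$ is a square in the completion.

Along $q=0$, the function $g/x^3$ is a unit whose reduction is a square by (4.1). So it is also a square in the completion.

Along $g=0$, the residue is a multiple of $(\delta,\ 1-xz/y^2)$. The locus $g=w=0$ in $Y$ is a curve, so $w$ does not vanish on the divisor. The equation $xu^2=\delta zw^2$ then shows that $\delta$ equals $xz/y^2$ modulo squares. The residue vanishes by the Steinberg relation. ∎

An unramified class can be evaluated at closed points. Taking corestrictions gives a homomorphism [Mer08]
$$\langle\eta,-\rangle\colon\mathrm{CH}_0(Y_K)\to H^3(K,\mathbb Z/2).$$

**Proposition 4.5.** *The closed points of degree three on $Y_K$ represent infinitely many classes in $\mathrm{CH}_0(Y_K)$.*

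*Proof.* The field $K'=K(\theta)$ is an unramified cubic extension of $K$. Let $\mu\in K$ be a unit with $\bar\mu\notin k_0$.

Modulo $t$, the polynomial $g(1,\theta\mu,z)-t$ has the simple root $-\theta^2(\mu+1)$. Lift it to a root $z_\mu\in K'$. In the coordinates of (4.2), the point
$$P_\mu=(1:\theta\mu:z_\mu:1:0)\in Y(K')$$
defines a closed point $Z_\mu$ of degree three.

At $P_\mu$ we have $g=t$ and $q\equiv\theta^2(\mu^2+\mu+1)$ modulo $t$. Therefore
$$\eta(P_\mu)=(\delta,\ \mu^2+\mu+1,\ t).$$
This symbol comes from $K$, and $[K':K]$ is odd, so the same expression computes $\langle\eta,Z_\mu\rangle$. Its residue for the valuation of $K$ is
$$(\bar\delta,\ \bar\mu^2+\bar\mu+1)\in H^2(k_0(\lambda),\mathbb Z/2).\tag{4.4}$$

There are infinitely many monic irreducible polynomials $\pi\in k_0[\lambda]$ of odd degree. For each of them, take $\bar\mu=\omega+\pi$. Then
$$\bar\mu^2+\bar\mu+1=\pi\,(\pi+\omega-\omega^2).$$
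The residue of (4.4) at $\pi$ is $\bar\delta$, which is not a square in the odd degree extension $k_0[\lambda]/(\pi)$. Each class ramifies at only finitely many places, so (4.4) takes infinitely many values. ∎

## 5. Stable birational types and further questions

### 5.1. Fibers over a discretely valued field

**Theorem 5.1.** *Under Assumption 4.1, let $Y$ be the cubic (4.2) and let $K$ be as in Section 4.1. Let $v$ be primitive with $\dim M(v)>8$, and let $c\in J_v$ be an integral combination of $k$-lines. Then $Y(K)/R$ has one element, and $M(v,c)(K)/R$ is infinite.*

*These classes $c$ are Zariski dense in $J_v$. If $M(v,c)$ is smooth, it is not stably birational over $k$ to any power of $Y$.*

*Proof.* The assertion about $Y$ is Proposition 4.3. The assertion about $M(v,c)$ follows from Propositions 3.4 and 4.5.

The surface $F$ is smooth and geometrically irreducible, and it has the $k$-point $\ell_0$. Since $k$ is complete, $F(k)$ is Zariski dense. Differences of lines generate the intermediate Jacobian, so differences of $k$-lines generate a dense subgroup.

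The last assertion follows from the invariance recalled in Section 2.2, after extending scalars to $K$. ∎

Theorem 1.2 is the case $k=\mathbb Q_7$, $t=7$, $a=2$, $\delta=-1$.

### 5.2. The generic cubic

We use the notation $B$, $\mathbb K$ and $M_{\mathbb K}$ of Section 1.1. The space $B$ is smooth and irreducible, by Section 2.1.

**Theorem 5.2.** *If $\dim M(v)>8$, there is a field $L\supset\mathbb K$ such that $Y_{\mathbb K}(L)/R$ has one element and $M_{\mathbb K}(L)/R$ is infinite. In particular, Theorem 1.1 holds.*

*Proof.* *Step 1: A point of $B$.* Apply Section 4 with $k=\mathbb C(a)((t))$ and $\delta=a$. We obtain a cubic $Y$ over a field $K\supset\mathbb C$, on which $K$-lines are Zariski dense.

By (d), generic smoothness and Theorem 5.1, we can choose a combination $c$ of $k$-lines such that $\Phi_v$ is smooth along $M(v,c)$. By Propositions 3.4 and 4.5 and Lemma 2.3, there is an infinite sequence
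$$G_0,G_1,\dots\in M(v,c)(K)$$
with pairwise distinct classes in $K_0(Y_K)$. Put $E_0=G_0$.

Each $M(v_i)$ has a $K$-point $E_i$. Indeed, after applying a power of $\mathsf R$, we may use Lemma 3.1 with general $K$-lines and a general extension class over $K$. Choose the points $p_j$ on $\ell_0$. These data define a point $o\in B(K)$.

*Step 2: Deformation.* The completed local ring of $B_K$ at $o$ is $\Lambda=K[[s_1,\dots,s_d]]$. Put
$$L=K((s_1))\cdots((s_d)).$$
The map $\operatorname{Spec}L\to B$ has the generic point as its image, so $\mathbb K\subset L$.

Pull back the universal cubic to $\Lambda$. Applying Kollár's theorem $d$ times gives
$$Y_{\mathbb K}(L)/R\cong Y(K)/R,$$
and this set has one element.

The relative Abel–Jacobi fiber through the marked object is smooth over $\Lambda$, by the choice of $c$. By Hensel's lemma, each $G_i$ lifts to a $\Lambda$-point of it. Let $\widetilde G_i\in M_{\mathbb K}(L)$ be the generic value of this lift.

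The composite of the $d$ specialization maps on $K_0$ sends $[\widetilde G_i]$ to $[G_i]$. Hence the classes $[\widetilde G_i]$ are pairwise distinct. The line $\ell_0$ also lifts to $L$, so Lemma 2.1 applies over $L$. It shows that no two of the $\widetilde G_i$ are $R$-equivalent. ∎

### 5.3. Further questions

The obstruction uses the primes $2$ and $3$ together. The class $\eta$ vanishes over $K(\sqrt\delta)$, and the cycles $Z_\mu$ become sums of rational points over $K(\theta)$. This is why the argument does not pass to the algebraic closure. It does apply to any other smooth irreducible space of markings with a $K$-point over $o$.

**Question 5.3.** Does $M_{\mathbb K}$ become stably birational to $Y_{\mathbb K}$ after marking a theta characteristic, or a full level structure, on the intermediate Jacobian?

## References

[ACP13] A. Auel, J.-L. Colliot-Thélène, R. Parimala. Universal unramified cohomology of cubic fourfolds containing a plane. arXiv:1310.6705.

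[ACV19] J. Achter, S. Casalaina-Martin, C. Vial. Normal functions for algebraically trivial cycles are algebraic for arithmetic reasons. *Forum Math. Sigma* 7, 2019.

[BLM+21] A. Bayer, M. Lahoz, E. Macrì, H. Nuer, A. Perry, P. Stellari. Stability conditions in families. *Publ. Math. IHÉS* 133, 2021.

[BLMS23] A. Bayer, M. Lahoz, E. Macrì, P. Stellari. Stability conditions on Kuznetsov components. *Ann. Sci. Éc. Norm. Supér.* 56, 2023.

[BS83] S. Bloch, V. Srinivas. Remarks on correspondences and algebraic cycles. *Amer. J. Math.* 105, 1983.

[CL17] A. Chatzistamatiou, M. Levine. Torsion orders of complete intersections. *Algebra Number Theory* 11, 2017.

[CT16] J.-L. Colliot-Thélène. Non rationalité stable d'hypersurfaces cubiques sur des corps non algébriquement clos. arXiv:1606.06982.

[CT20] J.-L. Colliot-Thélène. Zéro-cycles sur les surfaces de del Pezzo (Variations sur un thème de Daniel Coray). arXiv:2005.06876.

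[CTO89] J.-L. Colliot-Thélène, M. Ojanguren. Variétés unirationnelles non rationnelles: au-delà de l'exemple d'Artin et Mumford. *Invent. Math.* 97, 1989.

[CTS77] J.-L. Colliot-Thélène, J.-J. Sansuc. La $R$-équivalence sur les tores. *Ann. Sci. Éc. Norm. Supér.* 10, 1977.

[FL26] E. Fiammengo, M. Lüders. Stably $\mathbb A^1$-connected varieties that are not $\mathbb A^1$-connected. arXiv:2612.25123.

[IM00] A. Iliev, D. Markushevich. The Abel–Jacobi map for a cubic threefold and periods of Fano threefolds of degree 14. *Doc. Math.* 5, 2000.

[Kol04] J. Kollár. Specialization of zero cycles. *Publ. Res. Inst. Math. Sci.* 40,  2004.

[KS99] A. King, A. Schofield. Rationality of moduli of vector bundles on curves. *Indag. Math.* 10, 1999.

[LLPZ] C. Li, Y. Lin, L. Pertusi, X. Zhao. Higher dimensional moduli spaces on Kuznetsov components of Fano threefolds. arXiv:2406.09124. Numbering refers to the June 2024 version.

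[Mad08] D. Madore. Équivalence rationnelle sur les hypersurfaces cubiques de mauvaise réduction. *J. Number Theory* 128, 2008.

[Mer08] A. Merkurjev. Unramified elements in cycle modules. *J. Lond. Math. Soc.* 78, 2008.

[Per26] L. Pertusi. Noncommutative varieties and stability conditions: an overview. arXiv:2602.24016.

[Qui73] D. Quillen. Higher algebraic $K$-theory I. *Lecture Notes in Math.* 341, 1973.

[Sus87] A. Suslin. Torsion in $K_2$ of fields. *K-Theory* 1, 1987.

[Voi25] C. Voisin. Rank 2 vector bundles and degrees of points of del Pezzo surfaces. arXiv:2509.17996.
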